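\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{assumption}[lem]{Assumption}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\dist}{\operatorname{dist}}

\title{Speed selection in rapidly mixing particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider spin systems on $\ep\Z^d$ in which a fast stirring or voter dynamics is perturbed by arbitrary finite range flips, the empty configuration being absorbing. Time is sent to infinity before $\ep$ tends to zero. A bistable approximation of the limiting reaction-diffusion equation yields lower barriers, and a linear bound on its solutions yields upper barriers. It follows that the particles spread at the speed selected by the equation, whether the front is pulled, pushed or bistable. We also derive Huygens' principle with no relation between the two scales involved. Attractiveness is not assumed.
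\end{abstract}

\section{Introduction}\label{s:intro}

This paper deals with the speed of invasion, for small $\ep>0$, in a Markov process $(\xi_t)_{t\ge0}$ on $\{0,1\}^{\ep\Z^d}$ made of a fast and a slow dynamics. The fast dynamics is one of the following.
\begin{itemize}
\item[(S)] \emph{Stirring}, $d\ge1$: the values at two neighboring sites are exchanged at rate $\ep^{-2}$.
\item[(V)] \emph{Voter}, $d\ge3$: each site copies each of its $2d$ neighbors at rate $\ep^{-2}$.
\end{itemize}
The slow dynamics flips the value at $x$ at rate $g(\tau_x\xi)$. Here $(\tau_x\xi)(k)=\xi(x+\ep k)$, and $g\ge0$ is a function on $\{0,1\}^{\Z^d}$ that depends only on the coordinates in a finite set $\NN\ni0$. We say that $x$ holds a particle when $\xi(x)=1$, and we identify $\xi$ with its set of particles. The only condition on $g$ is that no particle is created from nothing:
\begin{equation}\label{absorbing}
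g(\emptyset)=0.
\end{equation}

Case (S), or Glauber--Kawasaki dynamics, is a standard microscopic model for chemical reactions and population growth. Case (V) describes the spread of a gene, or of a strategy in a spatial game, under weak selection. For $u\in[0,1]$, let $\nu_u$ be the equilibrium of the fast dynamics with density $u$. It is the Bernoulli product measure in case (S), and the limit law of the voter model started from that measure in case (V). Put
\[
r(\zeta):=(1-2\zeta(0))g(\zeta),\qquad f(u):=\int r\,d\nu_u .
\]
Then $f$ is a polynomial with $f(0)=0$ and $f(1)\le0$. On bounded time intervals, the density of particles converges as $\ep\to0$ to a solution of
\begin{equation}\label{pde}
\partial_tu=\Delta u+f(u),
\end{equation}
see De Masi, Ferrari and Lebowitz \cite{DFL}, Durrett and Neuhauser \cite{DN}, and Cox, Durrett and Perkins \cite{CDP}.

Let $u$ solve \eqref{pde} in dimension one with $u(0,\cdot)=\mathbf 1_{(-\infty,0)}$. The speed selected by the equation is
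\begin{equation}\label{cstar}
c^*:=\inf\{c>0:\ u(t,ct)\to0\text{ as }t\to\infty\}.
\end{equation}
For monostable $f$ it is the minimal speed of travelling waves, and for bistable $f$ it is the unique wave speed, when the latter is positive \cite{AW,FM}. The \emph{microscopic selection problem} asks whether the particle system, observed as $t\to\infty$ with $\ep$ small but fixed, spreads at a speed close to $c^*$. The hydrodynamic limit does not answer this question. It says nothing about densities of order $o(1)$, and such densities may drive the front when the empty state is unstable.

A positive answer was given by Bramson, Calderoni, De Masi, Ferrari, Lebowitz and Schonmann \cite{BCD} for a one dimensional system with stirring and branching, and by Durrett, Foo and Leder \cite{DFoL} for the biased voter model. Both models are additive and have $f(u)$ proportional to $u(1-u)$. The front is then \emph{pulled}, which means that $c^*=2\sqrt{f'(0)}$ can be read from the linearization. For pulled fronts, the correction to the speed predicted in \cite{BD} has been established for branching random walks with selection \cite{BG} and for the stochastic KPP equation \cite{MMQ}.

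Less is known for \emph{pushed} fronts, whose speed is fixed by the nonlinearity. Etheridge and Penington \cite{EP} follow a bistable Moran model, and Etheridge, Forien, Hughes and Penington \cite{EFHP} a fully pushed stochastic PDE. Both works start near the wave and cover time intervals that are long but finite for each noise strength. Sharp interface limits of bistable particle systems are obtained in \cite{KS,HD,FMST}. These papers require the lattice spacing to vanish fast enough in terms of the size of the interface. As far as we know, the selection problem has remained open for general flip rates, and already for attractive systems with a pushed monostable reaction.

We solve it for every $g$ satisfying \eqref{absorbing}. No condition on the shape of $f$ is needed to find the speed. To identify the state behind the front, we shall use the following one.

\begin{assumption}\label{ASS}
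There are $0\le a<\rho\le1$ such that $f\le0$ on $[0,a]$, $f>0$ on $(a,\rho)$, and $f<0$ on $(\rho,1]$.
\end{assumption}

\begin{rem}
This covers the bistable case and all monostable reactions ($a=0$), degenerate or not. For instance, in case (S) with $d=1$, births at rate $\zeta(1)+B\zeta(1)\zeta(-1)$ on empty sites give $f(u)=u(1-u)(1+Bu)$. For $B>2$ the front is pushed, with $c^*=\sqrt{B/2}+\sqrt{2/B}$, see \cite{HR}. The sexual reproduction process of \cite{Noble} gives a bistable example.
\end{rem}

We write $B(z,R)$ for the closed ball, or for the set of sites it contains. The process \emph{survives} if $\xi_t\ne\emptyset$ for all $t$. For a finite set $A\subset\Z^d$ we put $q_A(u):=\nu_u(\zeta\supset A)$. Our two results are as follows.

\begin{thm}[Selection of the speed]\label{TH1}
Assume \eqref{absorbing} and $c^*>0$. For each $\delta>0$ there are $R_1>0$ and $\ep_0>0$ such that the following holds for $\ep\in(0,\ep_0)$.
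\begin{itemize}
\item[(i)] If $\xi_0$ contains a ball of radius $R_1$, then with probability at least $1-\delta$,
\begin{equation}\label{fill}
\sup_{|x|\le c^*t}\dist(x,\xi_t)\le\delta t\quad\text{for all large }t.
\end{equation}
In case (V), and in case (S) if $f'(0)>0$, \eqref{fill} holds almost surely on survival, for every $\xi_0$.
\item[(ii)] If $\xi_0$ is finite, then almost surely $\xi_t\subset B(0,(c^*+\delta)t)$ for all large $t$.
\item[(iii)] If $d=1$ and $\xi_0=\mathbf 1_{(-\infty,0]}$, the position $X_t$ of the rightmost particle satisfies $\limsup_{t\to\infty}|X_t/t-c^*|\le\delta$ almost surely.
\end{itemize}
\end{thm}

\begin{thm}[Huygens' principle]\label{TH2}
Assume \eqref{absorbing}, $c^*>0$ and Assumption \ref{ASS}. Let $\Omega\subset\R^d$ be nonempty, bounded and open, let $\xi_0=\mathbf 1_{L\Omega}$, and let $t_0>0$. As $\ep\to0$ and $L\to\infty$, at arbitrary rates, the following holds.
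\begin{itemize}
\item[(i)] For each $c\in(0,c^*)$ and each finite $A\subset\Z^d$,
\[
\sup_{t\ge t_0L}\ \sup_{\dist(x,L\Omega)\le ct}\big|\PP(\tau_x\xi_t\supset A)-q_A(\rho)\big|\to0.
\]
\item[(ii)] For each $c>c^*$,
\[
\sup_{t\ge t_0L}\ \sup_{\dist(x,L\Omega)\ge ct}\PP(\xi_t(x)=1)\to0.
\]
\end{itemize}
\end{thm}

We do not claim a rate of convergence, nor that $X_t/t$ has a limit for fixed $\ep$. Note also that \cite{KS,FMST} allow both phases to have positive density, which \eqref{absorbing} excludes.

Our starting point is an idea of Alfaro and Ducrot \cite{AD}. To bound from below the solutions of a delayed monostable equation, they prolong the nonlinearity to negative values so as to make it bistable, and they show that the bistable speeds converge to $c^*$. The device suits our problem because a bistable front absorbs small \emph{additive} errors, and these are the errors left by a hydrodynamic limit. The resulting barrier is propagated for all times by the block method of \cite{DN}.

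The main difficulty is the upper bound, where additive errors are not acceptable. For $c>c^*$, we obtain a super-solution as a limit of the same bistable trajectories. With it we show that solutions are bounded by a \emph{linear} functional of their initial data, growing at the rate that corresponds to the speed $c$, even if the front is pushed. (A related principle for KPP reactions is the virtual linearity of Zlato\v s \cite{Z}.) We then prove a hydrodynamic limit whose error is small relative to that functional, even if the configuration consists of one particle. A linear bound can be iterated under the expectation, so no comparison between particle systems is needed.

Section \ref{s:preli} collects a priori estimates and studies the bistable approximations. Section \ref{s:hydro} proves the hydrodynamic limit with a relative error. The lower bounds, that is part $(i)$ of both theorems, are derived in Section \ref{s:lower}. Section \ref{s:upper} contains the upper bounds and completes the proofs.

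\section{Preliminaries}\label{s:preli}

\subsection{Construction and a priori estimates}

Constants never depend on $\ep\in(0,1)$, on the configuration, or on the centers of balls and weights.

We build the process from independent Poisson clocks, as in \cite{DN,CDP}. There is a clock of rate $\ep^{-2}$ for each edge in case (S), or for each ordered pair of neighbors in case (V). Each site also has a slow clock of rate $\max g$, whose rings carry uniform marks that decide whether a flip takes place. Let $(\F_t)$ be the associated filtration.

Going backward in time from $(t,x)$, we define the \emph{influence set} $I_s$, $0\le s\le t$, with $I_0=\{x\}$. Its points follow the exchanges or copies that they meet. When a point $y$ meets a ring of its slow clock, the set $y+\ep\NN$ is added. The value $\xi_t(x)$ is determined by the rings met and by $\xi_0$. By \eqref{absorbing},
\begin{equation}\label{ancestor}
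\xi_t(x)=1\quad\Longrightarrow\quad \xi_{t-s}\cap I_s\neq\emptyset\ \text{ for all }s\in[0,t].
\end{equation}
For $\theta>0$ and a unit vector $e$, the process $e^{-C_\theta s}\sum_{y\in I_s}e^{\theta(y-x)\cdot e}$ is a supermartingale if $C_\theta$ is large. Using the $2d$ coordinate directions, we get, for every $\theta>0$,
\begin{equation}\label{influence}
\PP\big(I_s\not\subset B(x,M)\text{ for some }s\le t\big)\le2d\,e^{C_\theta t-\theta M}.
\end{equation}

Write $x\sim x'$ for neighbors, and $\Delta_\ep\varphi(x):=\ep^{-2}\sum_{x'\sim x}(\varphi(x')-\varphi(x))$. In both cases the generator $\mathcal L$ satisfies
\begin{equation}\label{generator}
\mathcal L\xi(x)=\Delta_\ep\xi(x)+r(\tau_x\xi),\qquad |r(\zeta)|=g(\zeta)\le C\sum_{k\in\NN}\zeta(k).
\end{equation}
Let $P_t=e^{t\Delta_\ep}$ and let $G_t$ be its convolution kernel. A shift of contour in the Fourier representation of $G_t$ gives the classical bound
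\begin{equation}\label{kernel}
G_t(x)+\frac{\sqrt t}{\ep}|G_t(x)-G_t(x')|\le C_\theta\,\ep^dt^{-d/2}e^{-\theta|x|/\sqrt t},
\end{equation}
for all $\theta>0$, $t\ge\ep^2$ and $x\sim x'$.

For $\lambda>0$ and $z\in\R^d$ we use the norm
\[
\|\varphi\|_{\lambda,z}:=\ep^d\sum_{x\in\ep\Z^d}e^{-\lambda|x-z|}|\varphi(x)|.
\]
Moving $z$ by $y$ changes it by a factor at most $e^{\lambda|y|}$. Summing in $x$, we see that
\begin{equation}\label{convol}
\big\|\,x\mapsto\|\varphi\|_{\lambda',x}\,\big\|_{\lambda,z}\le C\|\varphi\|_{\lambda,z}\quad\text{if }\lambda'>\lambda.
\end{equation}
By \eqref{kernel}, for $\ep^2\le h\le t\le T$ and $x\sim x'$,
\begin{equation}\label{smooth}
|P_t\varphi(x)|+\ep^{-1}|P_t\varphi(x)-P_t\varphi(x')|\le C_{h,T,\lambda}\|\varphi\|_{\lambda,x}.
\end{equation}
The convexity of $|\cdot|$ gives $\Delta_\ep e^{-\lambda|\cdot-z|}\le Ce^{-\lambda|\cdot-z|}$. Hence, by \eqref{generator},
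\begin{equation}\label{apriori}
\|P_t\varphi\|_{\lambda,z}\le e^{Ct}\|\varphi\|_{\lambda,z},\qquad e^{-Ct}\|\xi_t\|_{\lambda,z}\ \text{is a supermartingale}.
\end{equation}

We extend $f$ by
\[
f(u):=-u\quad\text{for }u<0,\qquad f(u):=f(1)\quad\text{for }u>1,
\]
and we let $K\ge1$ be a Lipschitz constant of the extension. The lattice equation
\begin{equation}\label{lattice}
\partial_tu=\Delta_\ep u+f(u)
\end{equation}
obeys the comparison principle for functions with at most linear growth. We denote by $u^\xi$ its solution with initial data $\xi$. It takes values in $[0,1]$ and satisfies
\begin{equation}\label{duhamel}
u^\xi(t)\le e^{Kt}P_t\xi,\qquad|u^\xi(t+h)-P_hu^\xi(t)|\le Kh.
\end{equation}

\subsection{Bistable approximations and wave profiles}

\noindent{\bf Bistable approximations.} For $\eta>0$ put $f_\eta:=f-\eta$. Because of the extension, $-\eta$ is a stable zero of $f_\eta$. If $f$ is monostable and $\eta$ is small, then $f_\eta$ is bistable between $-\eta$ and a state close to $\rho$, much like the approximations in \cite{AD}.

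\vskip5pt
\noindent{\bf Trajectories.} Given $c>0$, let $\mu>0$ solve $\mu^2-c\mu=1$, and let $U_\eta$ be the solution of
\[
U''+cU'+f_\eta(U)=0\ \text{ on }\R,\qquad U(s)=\eta(e^{-\mu s}-1)\ \text{ for }s\ge0.
\]
We follow it to the left. We say that $U_\eta$ \emph{overshoots} if it reaches the value $1$, with $U_\eta'<0$ up to and including that point. In the monostable case this happens when $c$ exceeds the speed $c_\eta$ of the bistable wave. The next lemma is thus a form, valid for every $f$, of the convergence $c_\eta\to c^*$ in \cite{AD}. Its proof is close to the phase plane analysis of \cite{AW,HR}.

\begin{lem}[Convergence of speeds]\label{LE-speed}
The following holds.
\begin{itemize}
\item[(i)] If $0<c<c^*$, there are $\eta>0$, $\beta\in(0,1)$, $b>0$ and a smooth nonincreasing $U$ with bounded derivatives such that
\[
U=\beta\ \text{ on }(-\infty,0],\qquad U\le0\ \text{ on }[b,\infty),\qquad U''+cU'+f(U)\ge\eta/2\ \text{ on }\R.
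\]
In particular $f(\beta)>0$.
\item[(ii)] If $c>c^*$, there are $\lambda>0$ and a smooth function $p$ on $[0,\infty)$, positive on $(0,\infty)$, equal to $\lambda u$ near $0$ and constant near infinity, such that
\[
p'(u)+f(u)/p(u)\le c\quad\text{for all }u>0.
\]
\end{itemize}
\end{lem}

\begin{proof}
Fix $c>0$. We distinguish two cases.

\emph{Case A: some $U_\eta$ does not overshoot.} Suppose first that $U_\eta'$ vanishes at a largest point $s_1<0$, with $\beta:=U_\eta(s_1)\le1$. Then $U_\eta''(s_1)\le0$, so $f_\eta(\beta)\ge0$, and we replace $U_\eta$ by $\beta$ on $(-\infty,s_1)$. Otherwise $U_\eta$ is decreasing on $\R$, with a limit $\beta\le1$ at $-\infty$. Then $f_\eta(\beta)=0$ and $U_\eta',U_\eta''\to0$ at $-\infty$. We multiply $U_\eta-\beta$ by a smooth nondecreasing cut-off, placed far to the left.

Either way we get a nonincreasing $C^{1,1}$ function, equal to $\beta$ near $-\infty$, with $U''+cU'+f(U)\ge3\eta/4$ almost everywhere. Since $f(\beta)>0$, we have $\beta<1$. A mollification and a translation give a profile as in $(i)$. The function $U(x+b-ct)$ is then a sub-solution of \eqref{pde} lying initially below $\mathbf 1_{(-\infty,0)}$. Hence $c\le c^*$.

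\emph{Case B: every $U_\eta$ overshoots.} Regard $-U_\eta'$ as a positive function $p_\eta$ of $u=U_\eta\in[0,1]$. Then
\[
(p_\eta^2/2)'=cp_\eta-f+\eta,\qquad p_\eta(0)=\mu\eta.
\]
Since $-f+\eta\le K(u+\eta)$, we have $p_\eta\le C(u+\eta)$ as soon as $C>\mu$ and $C^2>cC+K$. So $p_\eta^2$ is bounded in $C^1$. Along a sequence $\eta\to0$, $p_\eta$ converges uniformly to some $p_0$ with
\[
0\le p_0(u)\le Cu,\qquad \tfrac12p_0(u)^2=\int_0^u(cp_0-f).
\]
It follows that $\lambda_0:=\limsup_{u\to0}p_0(u)/u$ satisfies $\lambda_0^2\le c\lambda_0-f'(0)$.

Let $c'>c$. There is $\lambda>\lambda_0$ with $\lambda+f'(0)/\lambda<c'$. Indeed, we take $\lambda$ close to $\lambda_0$ if $\lambda_0>0$, and $\lambda=c$ if $\lambda_0=0$, since then $f'(0)\le0$. Choose $u_1\in(0,1)$ so small that $\gamma:=\lambda^2u_1^2-p_0(u_1)^2>0$ and that $\lambda+f(u)/(\lambda u)\le c'$ on $(0,u_1]$. Define
\[
p:=\lambda u\ \text{ on }[0,u_1],\qquad p:=\sqrt{p_0^2+\gamma}\ \text{ on }[u_1,1],\qquad p:=p(1)\ \text{ on }[1,\infty).
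\]
This function is Lipschitz. On $(u_1,1)$ we have $pp'=cp_0-f\le c'p-f$, and on $(1,\infty)$ we have $f\le0$. Thus $p'+f/p\le c'$ almost everywhere. A symmetric mollification leaves $p$ linear near $0$ and increases this bound arbitrarily little. So a profile as in $(ii)$ exists for every speed $c'>c$.

A solution of $W'=-p(W)$ decreases from $+\infty$ to $0$ and satisfies $W''+c'W'+f(W)\le0$. A translate of $W(x-c't)$ is therefore a super-solution of \eqref{pde} lying initially above $\mathbf 1_{(-\infty,0)}$. Hence $c^*\le c$.

If $c<c^*$ we must be in Case A, which gives $(i)$. If $c>c^*$, each speed in $(c^*,c)$ is in Case B, which gives $(ii)$.
\end{proof}

\section{The particle system on bounded time intervals}\label{s:hydro}

This section is devoted to the following form of the hydrodynamic limit. Parts $(ii)$ and $(iii)$ are close to the results of \cite{DFL,DN,CDP}. The relative error in $(i)$ is what the upper bound requires.

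\begin{prop}[Hydrodynamic limit with a relative error]\label{PR-hydro}
Let $0<t_1<T$, let $\lambda,h_0,M>0$, and let $A\subset\Z^d$ be finite. As $\ep\to0$, uniformly in $t\in[t_1,T]$, in the initial configuration $\xi$, and in $z$ and $x$,
\begin{itemize}
\item[(i)] $\|\EE_\xi\xi_t-u^\xi(t)\|_{\lambda,z}\le o(1)\,\|\xi\|_{\lambda,z}$;
\item[(ii)] $\EE_\xi\sup_{B(z,M)}|P_{h_0}\xi_t-P_{h_0}u^\xi(t)|\to0$;
\item[(iii)] $\PP_\xi(\tau_x\xi_t\supset A)-q_A(u^\xi(t,x))\to0$.
\end{itemize}
\end{prop}

We postpone the proof to the end of the section and first study the fast dynamics alone.

\subsection{Local equilibrium}

Let $\xi^0_t$ be the process in which the slow clocks are ignored. In case (S) we have $q_A(u)=u^{|A|}$. In case (V) we have $q_A(u)=\EE u^{N_A}$, where $N_A$ is the final number of coalescing random walks started from $A$, see \cite[Chapter V]{Lig}. The computation below is the one behind the correlation inequality of \cite[Chapter VIII]{Lig}; see also \cite{FPSV}.

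\begin{lem}[Local equilibrium]\label{LE-eq}
Let $h,\lambda>0$ and let $A\ne\emptyset$ be finite. As $\ep\to0$, uniformly in $\xi$ and $x$,
\[
\big|\PP_\xi(\tau_x\xi^0_h\supset A)-q_A(P_h\xi(x))\big|\le o(1)\,\|\xi\|_{\lambda,x}.
\]
\end{lem}

\begin{proof}
Constants may depend on $h$, $\lambda$ and $A$. Put $Y:=\|\xi\|_{\lambda,x}$ and $v_t:=P_t\xi$. Let $A_t$ be the dual set started from $A_0=x+\ep A$. Its points move by stirring in case (S), and as coalescing walks in case (V). Define
\[
F(t):=\EE\prod_{y\in A_t}v_{h-t}(y),\qquad0\le t\le h.
\]
By duality, $F(h)=\PP_\xi(\tau_x\xi^0_h\supset A)$. When we differentiate, only pairs of neighbors contribute. With $v=v_{h-t}$,
\begin{equation}\label{Fprime}
F'(t)=\ep^{-2}\,\EE\sum_{\{y,y'\}\subset A_t,\ y\sim y'}\Gamma(y,y')\prod_{y''\in A_t\setminus\{y,y'\}}v(y''),
\end{equation}
where
\[
\Gamma(y,y')=\begin{cases}-(v(y)-v(y'))^2&\text{in case (S)},\\ v(y)(1-v(y))+v(y')(1-v(y'))&\text{in case (V)}.\end{cases}
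\]

\emph{Case (S).} Here $0\le F(h)\le F(0)$, for every configuration and every finite set. We apply this to the stirring process $A_t$ and to a pair of sites, and get
\[
\PP(\{y,y'\}\subset A_t)\le P_t\mathbf 1_{A_0}(y)\,P_t\mathbf 1_{A_0}(y').
\]
By \eqref{kernel}, the expected number of pairs of neighbors in $A_t$ is thus at most $C\min(1,\ep/\sqrt t)$. Also by \eqref{kernel}, $|\Gamma|\le C\min(1,\ep^2/(h-t))$. Integrating \eqref{Fprime} gives $F(0)-F(h)\le C\ep(1+|\ln\ep|)$.

If $|A|=1$ then $F$ is constant. If $|A|\ge2$, \eqref{smooth} gives the second bound $F(0)-F(h)\le F(0)\le CY^2$. The geometric mean of the two bounds is $o(1)Y$. Finally $|F(0)-v_h(x)^{|A|}|\le C\ep Y$ by \eqref{smooth}.

\emph{Case (V).} Two dual walks are independent until they meet. Hence, for $t\ge\ep$,
\begin{align*}
|F'(t)|&\le C\ep^{-2}\sum_{x_1,x_2\in A_0}\ \sum_{y\sim y'}G_t(y-x_1)G_t(y'-x_2)v_{h-t}(y)\\
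&\le C\ep^{d-2}t^{-d/2}\sum_{x_1\in A_0}v_h(x_1).
\end{align*}
Since $d\ge3$, we obtain $|F(h)-F(\ep)|\le C\ep^{d/2-1}Y$.

By \eqref{smooth}, $|v_{h-\ep}(y)-v_{h-\ep}(x)|\le C|y-x|e^{\lambda|y-x|}Y$. If $y$ is the position at time $\ep$ of a walk started in $A_0\cup\{x\}$, the right-hand side has expectation at most $C\sqrt\ep\,Y$. As $v_h=P_\ep v_{h-\ep}$, we deduce
\[
\big|F(\ep)-\EE\,v_h(x)^{|A_\ep|}\big|\le C\sqrt\ep\,Y.
\]
The set $A_\ep$ consists of coalescing walks run for a microscopic time $\ep^{-1}$, so $\PP(|A_\ep|\ne N_A)\to0$. Both numbers are at least $1$. Therefore $|\EE\,v_h(x)^{|A_\ep|}-q_A(v_h(x))|\le o(1)v_h(x)\le o(1)Y$.
\end{proof}

We now restore the slow flips. If $\xi_h(x)\ne\xi^0_h(x)$, a flip has occurred on the path obtained by following the fast dynamics backward from $(h,x)$. The part of this path above time $s$ is independent of $\F_s$. Hence
\begin{equation}\label{discrep}
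\PP_\xi(\xi_h(x)\ne\xi_h^0(x))\le\int_0^hP_{h-s}\big[\EE_\xi\,g(\tau_\cdot\xi_s)\big](x)\,ds.
\end{equation}
For $h\le1$, the right-hand side is at most $Ch$, and its norm is at most $Ch\|\xi\|_{\lambda,z}$ by \eqref{generator} and \eqref{apriori}.

Put $r_t(x):=r(\tau_x\xi_t)$. By \eqref{absorbing}, $r$ is a linear combination of the functions $\mathbf 1_{\{\zeta\supset A\}}$ with $\emptyset\ne A\subset\NN$, and $f$ is the same combination of the $q_A$. So \eqref{discrep}, Lemma \ref{LE-eq} with $2\lambda$ in place of $\lambda$, and \eqref{convol} yield
\begin{equation}\label{replace}
\|\EE_\xi r_h-f(P_h\xi)\|_{\lambda,z}\le(Ch+o(1))\|\xi\|_{\lambda,z}.
\end{equation}
Here and until the end of the section, $C$ does not depend on $h$, and $o(1)$ refers to $\ep\to0$ with $h$ fixed.

\subsection{Comparison with the lattice equation}

\noindent{\bf Proof of Proposition \ref{PR-hydro}.} Fix $0<h<\min(1,t_1/2,h_0/2)$ and let $t\in[0,T]$. We abbreviate $\|\cdot\|=\|\cdot\|_{\lambda,z}$ and $u=u^\xi$, and we set
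\[
m_t:=P_h\xi_t,\qquad w_t:=m_t-u(t+h).
\]
By \eqref{generator} and Dynkin's formula,
\[
m_t=P_{t+h}\xi+\int_0^tP_{t+h-s}r_s\,ds+\mathcal M_t,
\]
where $\mathcal M_t(x)$ is the terminal value of a centered martingale. A transition at $y$ requires a particle within distance $C\ep$ of $y$. It changes this martingale by a value of $G_{t+h-s}$ if it is a flip or a copy, and by a difference of two neighboring values if it is an exchange. By \eqref{kernel},
\[
\EE\,\mathcal M_t(x)^2\le C_h\,\ep^{j}\int_0^t\EE\|\xi_s\|_{2\lambda,x}\,ds,
\]
with $j=d$ in case (S) and $j=d-2$ in case (V). In both cases $\|\EE\mathcal M_t^2\|\le o(1)\|\xi\|$.

For $s\ge h$ we decompose
\[
r_s=f(m_{s-h})+D_s+H_s,\qquad D_s:=r_s-\EE[r_s\,|\,\F_{s-h}].
\]
The functions $D_s$ and $H_s$ are bounded. By \eqref{apriori}, \eqref{replace} and the Markov property,
\[
\EE\|D_s\|\le C\|\xi\|,\qquad\EE\|H_s\|\le(Ch+o(1))\|\xi\|.
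\]
Subtracting Duhamel's formula for $u(t+h)$, we get
\begin{equation}\label{w}
w_t=\int_{[h,t]}P_{t+h-s}\big[f(m_{s-h})-f(u(s))\big]ds+\int_{[h,t]}P_{t+h-s}D_s\,ds+\mathcal M_t+J_t.
\end{equation}
The interval $[h,t]$ is empty if $t<h$. The term $J_t$ collects the integral of $H_s$, and the integrals of $r_s$ and $f(u(s))$ over the remaining time intervals, of total length at most $3h$. Thus $|J_t|\le C$ and $\EE\|J_t\|\le(Ch+o(1))\|\xi\|$.

If $|s-s'|\ge h$, then $\EE[D_s(y)D_{s'}(y')]=0$ for all $y,y'$. Therefore
\[
\EE\Big(\int_{[h,t]}P_{t+h-s}D_s\,ds\Big)^2\le2h\int_{[h,t]}\EE(P_{t+h-s}D_s)^2ds\le Ch\int_{[h,t]}P_{t+h-s}\EE|D_s|\,ds,
\]
whose norm is at most $Ch\|\xi\|$. We square \eqref{w} and apply Jensen's inequality to its first term, noting that $m_{s-h}-u(s)=w_{s-h}$. This gives
\[
\|\EE w_t^2\|\le C\int_0^t\|\EE w_s^2\|\,ds+(Ch+o(1))\|\xi\|,
\]
and by Gronwall's lemma
\begin{equation}\label{variance}
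\sup_{t\le T}\|\EE w_t^2\|\le(Ch+o(1))\|\xi\|.
\end{equation}

Next we take the expectation in \eqref{w}. The second and third terms vanish. By Taylor's formula on $[0,1]$,
\[
|\EE f(m_{s-h})-f(u(s))|\le C|\EE w_{s-h}|+C\,\EE w_{s-h}^2 .
\]
Using \eqref{variance} and Gronwall's lemma again, we find $\sup_{t\le T}\|\EE w_t\|\le(Ch+o(1))\|\xi\|$. Moreover $\|\EE\xi_t-\EE m_{t-h}\|\le Ch\|\xi\|$ for $t\ge h$, by \eqref{generator} and \eqref{apriori}. Letting $\ep\to0$ and then $h\to0$ proves $(i)$.

Since $\|\xi\|\le C$, \eqref{variance}, \eqref{duhamel} and the Cauchy--Schwarz inequality give
\[
\EE\|P_h\xi_t-P_hu(t)\|\le C\sqrt h+o(1).
\]
We apply $P_{h_0-h}$ and use \eqref{smooth}, with a constant independent of $h$. This proves $(ii)$.

Finally, by the Markov property at time $t-h$, \eqref{discrep} and Lemma \ref{LE-eq},
\[
\PP_\xi(\tau_x\xi_t\supset A)=\EE\,q_A(P_h\xi_{t-h}(x))+O(h)+o(1).
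\]
By $(ii)$ and \eqref{duhamel}, the right-hand side equals $q_A(u(t,x))+O(h)+o(1)$. This proves $(iii)$.\qed

\section{Lower bounds via bistable approximation}\label{s:lower}

In this section we fix $0<c<c_1<c^*$, and we take $U$, $\eta$, $\beta$, $b$ from Lemma \ref{LE-speed} $(i)$ for the speed $c_1$.

\subsection{Construction of lower barriers}

Set
\[
\kappa:=\frac{\eta}{4(K+2)},\qquad h_0:=\frac{\kappa}{4K},\qquad R:=b+1+\frac{8d}{\eta}\|U'\|_\infty .
\]
We say that $\xi$ is \emph{good at $z$} if $P_{h_0}\xi\ge\beta$ on $B(z,R)$. This property is preserved when particles are added. Since $\beta<1$, there is $R_1$ such that every configuration containing $B(z,R_1)$ is good at $z$.

\begin{lem}[Sub-solutions]\label{LE-sub}
Let $\ep$ be small and let $\xi$ be good at $z$. Then, for $t\ge2$ and $|x-z|\le R-b+c_1t$,
\[
u^\xi(t+h_0,x)\ge\beta+\kappa/2,\qquad P_{h_0}u^\xi(t)(x)\ge\beta+\kappa/4.
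\]
\end{lem}

\begin{proof}
In the spirit of \cite{FM,AD}, we add a vertical shift to the profile:
\[
\underline u(t,x):=U(|x-z|-R+b-c_1t)+\kappa(1-2e^{-t}).
\]
This function is constant in $x$ on $B(z,R-b)$ and has bounded derivatives. Hence
\[
\partial_t\underline u-\Delta_\ep\underline u-f(\underline u)\le-\frac\eta2+(2+K)\kappa+\frac{(d-1)\|U'\|_\infty}{R-b}+C\ep\le0 .
\]
At $t=0$ we have $\underline u\le\beta-\kappa$ on $B(z,R)$ and $\underline u\le0$ elsewhere. By \eqref{duhamel}, $u^\xi(h_0)\ge\beta-\kappa$ on $B(z,R)$. The comparison principle yields $u^\xi(t+h_0)\ge\underline u(t)$, which is the first claim. The second follows from \eqref{duhamel}.
\end{proof}

Let $T_0\ge2$ be any number with $(c_1-c)T_0\ge b+1$, and let $T\in[T_0,2T_0]$. We localize the evolution over $[0,T]$. For an integer $M$, let $\tilde\xi$ be the set of those $y\in\xi_T$ whose influence set stays in $B(z,M)$ during $[0,T]$. Define the event
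\[
\mathcal E_z:=\{\tilde\xi\text{ is good at every }z'\in B(z,cT+1)\}.
\]
It depends only on $\xi_0$ and on the clocks that involve a site of $B(z,M)$. On $\mathcal E_z$, the configuration $\xi_T\supset\tilde\xi$ is good at each such $z'$. Moreover, by \eqref{ancestor}, the ball $B(z,M)$ holds a particle at every time in $[0,T]$.

\begin{lem}[One block]\label{LE-block}
For each $\omega\in(0,1)$ there are $M$ and $\ep_0$ such that $\PP_\xi(\mathcal E_z^c)\le\omega^{M+2}$ whenever $\ep<\ep_0$, $T\in[T_0,2T_0]$ and $\xi$ is good at $z$.
\end{lem}

\begin{proof}
Let $B:=B(z,R+cT+1)$, which is contained in $B(z,R-b+c_1T)$. By Lemma \ref{LE-sub} and Proposition \ref{PR-hydro} $(ii)$, we have $P_{h_0}\xi_T\ge\beta+\kappa/8$ on $B$ with probability $1-o(1)$. By \eqref{smooth} and \eqref{influence}, for every $\theta>0$,
\[
\EE\sup_BP_{h_0}(\xi_T-\tilde\xi)\le C_\theta\,\ep^d\sum_ye^{-2\theta|y-z|}e^{-\theta(M-|y-z|)}\le C_\theta e^{-\theta M},
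\]
with $C_\theta$ independent of $M$. Markov's inequality gives $\PP_\xi(\mathcal E_z^c)\le o(1)+C_\theta e^{-\theta M}$. We choose $\theta>|\ln\omega|$, then $M$ large, then $\ep$ small.
\end{proof}

\subsection{Comparison with oriented percolation}

We now chain the blocks. The method is that of \cite{DN}, and the contour argument is a variant of the one in \cite{Dur}.

\begin{prop}[Propagation]\label{PR-prop}
For each $\delta>0$ there is $\ep_0$ such that, if $\ep<\ep_0$, $|V|\le c$ and $\xi_0$ is good at $z$, the following holds.
\begin{itemize}
\item[(i)] For each $t\ge2T_0$, $\xi_t$ is good at $z+tV$ with probability at least $1-\delta$.
\item[(ii)] With probability at least $1-\delta$, $\limsup_{t\to\infty}t^{-1}\dist(tV,\xi_t)\le1/T_0$.
\end{itemize}
\end{prop}

\begin{proof}
Let $T\in[T_0,2T_0]$, let $e$ be a unit vector, and take $M$, $\ep_0$ from Lemma \ref{LE-block} for a small $\omega$. To each $(i,j)\in\Z_+^2$ we attach the time $(i+j)T$ and the point
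\[
z_{ij}:=z+(i+j)TV+(i-j)e.
\]
We call $(i,j)$ \emph{closed} if $\xi_{(i+j)T}$ is good at $z_{ij}$ but the event $\mathcal E_{z_{ij}}$, shifted in time by $(i+j)T$, fails. Let $\mathcal C$ be the set of endpoints of the north-east paths from $(0,0)$ on which no site is closed, except possibly the last one. By induction, $\xi_{(i+j)T}$ is good at $z_{ij}$ for every $(i,j)\in\mathcal C$.

Consider sites on the same level $i+j$ whose indices $i$ agree modulo $M+2$. Their balls $B(z_{ij},M)$ involve disjoint clocks. Given $\F_{(i+j)T}$, they are therefore closed independently, each with probability at most $\omega^{M+2}$. On each level, one residue class contains a fraction at least $1/(M+2)$ of any given set. Conditioning level by level, we obtain
\begin{equation}\label{closed}
\PP(k\text{ given sites are all closed})\le\omega^k.
\end{equation}

Suppose that $(n,n)\notin\mathcal C$. In the square $[0,n]^2$, let $\mathcal D$ be the connected component of $(n,n)$ in the complement of $\mathcal C$. The edges between $\mathcal C$ and $\mathcal D$ are dual to a self-avoiding path. This path starts on the left or top side, ends on the bottom or right side, and has $\mathcal C$ on its right. Let $k$ be its length.

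The quantity $i-j$ is negative at the start and positive at the end. It increases by one at each east or south step, and decreases by one at the other steps. So at least $k/2$ steps go east or south, and there are at most $2k$ possible starting points. An east or south step has on its right a site of $\mathcal C$ whose northern or eastern neighbor is not in $\mathcal C$. That site is closed, and it accounts for at most two such steps. By \eqref{closed},
\[
\PP((n,n)\notin\mathcal C)\le\sum_{k\ge1}2k\,4^k\omega^{k/4}\le\delta\quad\text{for all }n,
\]
if $\omega$ is small. Every $t\ge2T_0$ can be written as $2nT$ with $T\in[T_0,2T_0]$, which proves $(i)$.

For $(ii)$ we take $T=T_0$. With probability at least $1-\delta$ the set $\mathcal C$ is infinite, so there is an infinite north-east path from $(0,0)$ with no closed site. Along this path all the events $\mathcal E_{z_{ij}}$ occur. Hence, for $t\in[nT,(n+1)T]$, some particle lies within distance $|z|+n+M$ of $nTV$.
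\end{proof}

\noindent{\bf Proof of Theorem \ref{TH1} $(i)$.} We may assume $\delta<1/2$. Choose $c>c^*-\delta/4$, $T_0\ge4/\delta$, and a finite $\delta/4$-dense subset $\mathcal V$ of the Euclidean ball of radius $c$. Let $E$ be the event that $\limsup_{t\to\infty} t^{-1}\dist(tV,\xi_t)\le\delta/4$ for all $V\in\mathcal V$. It implies \eqref{fill}. By Proposition \ref{PR-prop} $(ii)$, if $\ep$ is small,
\begin{equation}\label{PE}
\PP_\xi(E)\ge1-\delta\quad\text{whenever $\xi$ contains a ball of radius }R_1.
\end{equation}
This is the first claim.

For the second, we check that from any configuration with a particle at some site $y$, the ball $B:=B(y,R_1)$ is full at time $1$ with probability bounded below by a constant depending on $\ep$. It suffices to find a sequence of possible transitions, inside a fixed box around $y$, that fills $B$. In case (V), copies are enough. In case (S), $f'(0)=\sum_{k\in\NN}r(\{k\})>0$, so $g(\{k\})>0$ for some $k\ne0$. Take a box containing $B$ and $y+\ep\NN$, with at least $|B|+|\NN|$ sites. While it holds fewer than $|B|$ particles, exchanges can produce the pattern $\{k\}$ around $y$, and a flip then adds one particle. Once there are $|B|$ particles, exchanges move them into $B$.

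The event $E$ is invariant under time shifts. By \eqref{PE}, $\PP(E\,|\,\F_n)$ is thus bounded below on $\{\xi_n\ne\emptyset\}$, uniformly in $n$. By L\'evy's zero-one law, $E$ holds almost surely on survival.\qed

\vskip5pt
\noindent{\bf Proof of Theorem \ref{TH2} $(i)$.} Let $c_0\in(0,c^*)$ be the speed in the statement, choose $c\in(c_0,c^*)$, and let $\delta>0$. Denote by $\phi(s;\alpha)$ the solution of $\phi'=f(\phi)$ with $\phi(0)=\alpha$. Since $f(\beta)>0$, Assumption \ref{ASS} shows that $\phi(s;\beta)$ and $\phi(s;1)$ tend to $\rho$ as $s\to\infty$.

Let $\xi$ be good at $x$, and let $T_1\ge s+h_0+2$. By Lemma \ref{LE-sub}, $u^\xi(T_1-s)\ge\beta$ on $B':=B(x,c_1(T_1-s-h_0))$. Comparison with the solutions $\phi$ gives
\[
\phi(s;\beta)-e^{Ks}P_s\mathbf 1_{(B')^c}(x)\le u^\xi(T_1,x)\le\phi(T_1;1).
\]
Choosing $s$ and then $T_1$ large, we get $|u^\xi(T_1,x)-\rho|\le\delta$ for all small $\ep$.

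Now let $t\ge t_0L$ and $\dist(x,L\Omega)\le c_0t$. The set $\Omega$ is bounded and open. Hence, for $L$ large independently of $t$ and $x$, there is $z$ with $B(z,R_1)\subset L\Omega$ and $|x-z|\le c(t-T_1)$. By Proposition \ref{PR-prop} $(i)$, $\xi_{t-T_1}$ is good at $x$ with probability at least $1-\delta$. The Markov property and Proposition \ref{PR-hydro} $(iii)$ yield
\[
|\PP(\tau_x\xi_t\supset A)-q_A(\rho)|\le(1+|A|)\delta+o(1),
\]
uniformly in $t$, $x$ and large $L$. As $\delta$ is arbitrary, the proof is complete.\qed

\section{Global in time upper bounds}\label{s:upper}

Here we control the system from above by a first moment estimate.

\begin{prop}[First moment]\label{PR-moment}
For each $c>c^*$ there are $\lambda,C,\ep_0>0$ such that, for all $\ep<\ep_0$, all $\xi$ and all $z\in\R^d$,
\[
\EE_\xi\|\xi_t\|_{\lambda,z}\le Ce^{\lambda ct}\|\xi\|_{\lambda,z}\quad\text{for all }t\ge0.
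\]
\end{prop}

The deterministic ingredient is the following lemma. For a pushed front, the linearization of \eqref{lattice} at $0$ gives no upper bound, and the obvious bound \eqref{duhamel} has too large a speed. We lose instead a constant factor, which is harmless over long times.

\begin{lem}[Linear domination]\label{LE-linear}
For each $c>c^*$ there are $\lambda,C>0$ such that, for all small $\ep$, all $\xi$ and all $z\in\ep\Z^d$,
\[
u^\xi(t,z)\le Ce^{\lambda ct}\|\xi\|_{\lambda,z}\quad\text{for all }t\ge1.
\]
\end{lem}

\begin{proof}
We may take $z=0$ and $\xi\ne\emptyset$. Choose $c_0\in(c^*,c)$, and take $\lambda$ and $p$ from Lemma \ref{LE-speed} $(ii)$ for the speed $c_0$. Let $W$ solve $W'=-p(W)$, normalized so that $W(s)=e^{-\lambda s}$ for $s\ge s_1$, with some $s_1>0$. Choose $s_2\ge0$ with $W(s_1-s_2)\ge1$. Then
\begin{equation}\label{Wmin}
W(s-s_2)\ge\min(1,e^{-\lambda s})\quad\text{for all }s\in\R.
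\end{equation}

Let $\psi_1$ be a smooth convex radial function equal to $|x|$ outside the unit ball, and put $\psi(x):=\ell\psi_1(x/\ell)$ with $\ell\ge1$. Then $\psi\ge|x|$, $|\nabla\psi|\le1$ and $\Delta\psi\le C/\ell$. On $B(0,\ell)$ we have $\psi\le\ell$, and outside it $|\nabla\psi|=1$. We consider the front
\[
\overline u(t,x):=W(s_0-\psi(x)-ct),
\]
which moves toward the origin. The first three derivatives of $W$ are bounded by $Cp(W)$, and $\ln p(W)$ is Lipschitz. Hence $|\Delta_\ep\overline u-\Delta\overline u|\le C\ep\,p(\overline u)$. With $p$, $p'$ and $f$ evaluated at $\overline u$, we get
\begin{align*}
\partial_t\overline u-\Delta_\ep\overline u-f&\ge p\Big(c-p'-\frac fp-\Delta\psi-C\ep\Big)+(1-|\nabla\psi|^2)pp'\\
&\ge p\Big(c-c_0-\frac C\ell-C\ep\Big)+(1-|\nabla\psi|^2)pp'.
\end{align*}
The first term is nonnegative once $\ell$ is fixed large and $\ep$ is small. The second vanishes outside $B(0,\ell)$. On $B(0,\ell)$ we have $p'(\overline u)=\lambda>0$ as long as
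\begin{equation}\label{window}
s_0-\ell-ct\ge s_1.
\end{equation}
So $\overline u$ is a super-solution of \eqref{lattice} during the times \eqref{window}.

Put $Y:=\|\xi\|_{\lambda,0}$. By \eqref{duhamel} and \eqref{smooth}, $u^\xi(1,x)\le\min(1,C_1Ye^{\lambda|x|})$. We define $s_0$ by $e^{-\lambda(s_0+s_2)}=C_1Y$. Then \eqref{Wmin} gives $u^\xi(1)\le\overline u(0)$. For $t\ge0$ satisfying \eqref{window}, the comparison principle yields
\[
u^\xi(1+t,0)\le W(s_0-\ell-ct)=e^{-\lambda(s_0-\ell-ct)}.
\]
For the other $t\ge0$, we simply have $u^\xi\le1\le e^{\lambda s_1}e^{-\lambda(s_0-\ell-ct)}$. In both cases $u^\xi(1+t,0)\le CYe^{\lambda ct}$.
\end{proof}

\noindent{\bf Proof of Proposition \ref{PR-moment}.} Choose $c_1\in(c^*,c)$, and let $\lambda_1$ be given by Lemma \ref{LE-linear} for the speed $c_1$. Pick $\lambda<\lambda_1$ with $\lambda c>\lambda_1c_1$. By the lemma and \eqref{convol}, for $T\ge1$,
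\[
\|u^\xi(T)\|_{\lambda,z}\le Ce^{\lambda_1c_1T}\|\xi\|_{\lambda,z}.
\]
Fix $T$ so large that $Ce^{\lambda_1c_1T}\le\frac12e^{\lambda cT}$. By Proposition \ref{PR-hydro} $(i)$, for small $\ep$ and for \emph{every} configuration $\xi$,
\[
\EE_\xi\|\xi_T\|_{\lambda,z}=\|\EE_\xi\xi_T\|_{\lambda,z}\le e^{\lambda cT}\|\xi\|_{\lambda,z}.
\]
The Markov property gives the result at the times $nT$, and \eqref{apriori} covers the intermediate times.\qed

\vskip5pt
\noindent{\bf Proof of Theorem \ref{TH1} $(ii)$ and $(iii)$.} We apply Proposition \ref{PR-moment} with $c=c^*+\delta/3$. Let $y\in\Z^d$. A particle within distance $\sqrt d$ of $y$ forces $\|\xi_t\|_{\lambda,y}\ge\ep^de^{-\lambda\sqrt d}$. By \eqref{apriori} and the maximal inequality, the probability that this happens at some time in $[n,n+1]$ is at most
\[
C\ep^{-d}e^{\lambda cn}\|\xi_0\|_{\lambda,y}.
\]
If $\xi_0$ is finite, then $\|\xi_0\|_{\lambda,y}\le C(\xi_0)e^{-\lambda|y|}$. The probabilities are then summable over $n\ge1$ and $|y|\ge(c+\delta/3)n$, and the Borel--Cantelli lemma gives $(ii)$.

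In $(iii)$, the same sum over $y\ge(c+\delta/3)n$ gives $\limsup X_t/t\le c^*+\delta$. For the lower bound, note that with positive probability no clock involving a given ball rings before time $n$. These events are independent for distant balls, so $\xi_n$ almost surely contains a ball of radius $R_1$. By \eqref{PE} and L\'evy's zero-one law, \eqref{fill} holds almost surely. Hence $\liminf X_t/t\ge c^*-\delta$.\qed

\vskip5pt
\noindent{\bf Proof of Theorem \ref{TH2} $(ii)$.} Choose $c_1\in(c^*,c)$, let $\lambda$ be given by Proposition \ref{PR-moment} for the speed $c_1$, and pick $\lambda'<\lambda$ with $\lambda'c>\lambda c_1$. If $\dist(x,L\Omega)\ge ct$, then $\|\xi_0\|_{\lambda,x}\le Ce^{-\lambda'ct}$. For $h\in(0,1)$, $\ep^2\le h$ and $t\ge1$, \eqref{generator} and \eqref{smooth} give
\[
\PP(\xi_t(x)=1)\le P_h\EE\xi_{t-h}(x)+Ch\le C_he^{-(\lambda'c-\lambda c_1)t}+Ch.
\]
Since $t\ge t_0L\to\infty$ and $h$ is arbitrary, the result follows.\qed

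\begin{thebibliography}{99}

\bibitem{AD} M. Alfaro and A. Ducrot, \emph{Propagating interface in a monostable reaction-diffusion equation with time delay}, arXiv preprint (2012).

\bibitem{AW} D. G. Aronson and H. F. Weinberger, \emph{Multidimensional nonlinear diffusion arising in population genetics}, Adv. Math. 30 (1978), 33--76.

\bibitem{BG} J. B\'erard and J.-B. Gou\'er\'e, \emph{Brunet--Derrida behavior of branching-selection particle systems on the line}, Comm. Math. Phys. 298 (2010), 323--342.

\bibitem{BCD} M. Bramson, P. Calderoni, A. De Masi, P. Ferrari, J. Lebowitz and R. H. Schonmann, \emph{Microscopic selection principle for a diffusion-reaction equation}, J. Stat. Phys. 45 (1986), 905--920.

\bibitem{BD} \'E. Brunet and B. Derrida, \emph{Shift in the velocity of a front due to a cutoff}, Phys. Rev. E 56 (1997), 2597--2604.

\bibitem{CDP} J. T. Cox, R. Durrett and E. A. Perkins, \emph{Voter model perturbations and reaction diffusion equations}, Ast\'erisque 349 (2013).

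\bibitem{DFL} A. De Masi, P. A. Ferrari and J. L. Lebowitz, \emph{Reaction-diffusion equations for interacting particle systems}, J. Stat. Phys. 44 (1986), 589--644.

\bibitem{Dur} R. Durrett, \emph{Oriented percolation in two dimensions}, Ann. Probab. 12 (1984), 999--1040.

\bibitem{DFoL} R. Durrett, J. Foo and K. Leder, \emph{Spatial Moran models, II: cancer initiation in spatially structured tissue}, J. Math. Biol. 72 (2016), 1369--1400.

\bibitem{DN} R. Durrett and C. Neuhauser, \emph{Particle systems and reaction-diffusion equations}, Ann. Probab. 22 (1994), 289--333.

\bibitem{EFHP} A. Etheridge, R. Forien, T. Hughes and S. Penington, \emph{Fluctuations for fully pushed stochastic fronts}, arXiv:2604.00128 (2026).

\bibitem{EP} A. Etheridge and S. Penington, \emph{Genealogies in bistable waves}, Electron. J. Probab. 27 (2022).

\bibitem{FPSV} P. A. Ferrari, E. Presutti, E. Scacciatelli and M. E. Vares, \emph{The symmetric simple exclusion process, I: probability estimates}, Stochastic Process. Appl. 39 (1991), 89--105.

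\bibitem{FM} P. C. Fife and J. B. McLeod, \emph{The approach of solutions of nonlinear diffusion equations to travelling front solutions}, Arch. Ration. Mech. Anal. 65 (1977), 335--361.

\bibitem{FMST} T. Funaki, P. van Meurs, S. Sethuraman and K. Tsunoda, \emph{Constant-speed interface flow from unbalanced Glauber--Kawasaki dynamics}, Ensaios Mat. 38 (2023).

\bibitem{HR} K. P. Hadeler and F. Rothe, \emph{Travelling fronts in nonlinear diffusion equations}, J. Math. Biol. 2 (1975), 251--263.

\bibitem{HD} X. Huang and R. Durrett, \emph{Motion by mean curvature in interacting particle systems}, Probab. Theory Related Fields 181 (2021), 489--532.

\bibitem{KS} M. A. Katsoulakis and P. E. Souganidis, \emph{Interacting particle systems and generalized evolution of fronts}, Arch. Ration. Mech. Anal. 127 (1994), 133--157.

\bibitem{Lig} T. M. Liggett, \emph{Interacting Particle Systems}, Springer, New York, 1985.

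\bibitem{MMQ} C. Mueller, L. Mytnik and J. Quastel, \emph{Effect of noise on front propagation in reaction-diffusion equations of KPP type}, Invent. Math. 184 (2011), 405--453.

\bibitem{Noble} C. Noble, \emph{Equilibrium behavior of the sexual reproduction process with rapid diffusion}, Ann. Probab. 20 (1992), 724--745.

\bibitem{Z} A. Zlato\v s, \emph{Virtual linearity for KPP reaction-diffusion equations}, arXiv preprint (2022).

\end{thebibliography}

\end{document}
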